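\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathrm N}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ba}{\mathbf a}
\newcommand{\bn}{\mathbf n}
\newcommand{\on}{\bar{\mathbf n}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
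\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[Stable averages at all levels]{Stable averages of critical Rankin--Selberg $L$-values: all levels, newforms, and the exact stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nelson proved a finite formula for the twisted first moment of the critical values $L(f\otimes g,s)$, where $f$ has weight at least $4$ and $g$ is a fixed cusp form of smaller weight and squarefree level. We prove such a formula over every totally real field and for every holomorphic $g$ of smaller weight. Weight $2$ is included, and the levels and characters are arbitrary. We find a range of twists in which the formula is stable. For non-dihedral newforms $g$, outside one dyadic configuration, we show that this range is optimal; over $\Q$ it is exact up to an additive constant. We also average over newforms, and decide for which large prime levels stability survives the removal of the oldforms.
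\end{abstract}
\maketitle
\tableofcontents

Moments of $L$-functions are usually known only up to an error term. The first moment of $L(f\otimes g,s)$, with $g$ a fixed holomorphic form, is an exception: at critical points it can be a finite sum, and for large level this sum can collapse to its main terms. The average is then called \emph{stable}. In this paper we ask exactly when this happens.

Let $f$ have weight $k$, level $N$ and character $\chi$, and let $g$ have weight $l$, level $D$ and character $\xi$. Weight the average over $f$ by the $m$th Fourier coefficient. The following is known.
\begin{enumerate}
\item[(I)] For imaginary quadratic theta series $g$ and inert primes $N$, Michel--Ramakrishnan \cite{MR} found a finite formula, stable for $N>mD$. Feigon--Whitehouse \cite{FW} and File--Martin--Pitale \cite{FMP} treated totally real fields. Martin \cite{Ma} treated some non-squarefree levels in weight $2$; see his paper also for related work of Pi. These results concern central values and dihedral $g$.
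\item[(II)] Nelson \cite[Thm 1.2]{Ne} obtained a finite formula over $\Q$ at all critical points for $k>l$, assuming that $k\ge4$, that $D$ is squarefree and that $g$ is cuspidal. He expected it to hold for $k\geq 2$. He gave sufficient conditions for stability, such as $(N,D^\infty)/(N,D)\ge\max(mD,2)$ when $\chi=1$ and $\xi$ is primitive. His averages include the oldforms, unless these are absent or have vanishing $L$-values.
\end{enumerate}
Other work on this moment, such as \cite{HT,HaT,HLN,CH}, gives asymptotic formulas or identities involving infinite series.

We remove the three assumptions in (II), allow any totally real field, and locate the end of the stable range. Here is the simplest consequence. Write $g=\sum\lambda_g(n)n^{(l-1)/2}e^{2\pi inz}$, and likewise for $f$. As in \cite{Ne}, put $L(f\otimes g,s)=L^{ND}(\chi\xi,2s)\sum\lambda_f(n)\lambda_g(n)n^{-s}$. A superscript removes Euler factors, and square brackets denote least common multiples.

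\begin{theorem}\label{simple}
Let $g\in S_l(D,\xi)$, and let $k-l$ be positive and odd. Let $\chi$ be a character mod $N$ with $\chi(-1)=(-1)^k$, and let $\ff$ be the conductor of $\chi\xi$. Suppose that $N\ff\nmid[N,D]$, and put
\[
\fs=\frac{N^2}{[D,\ N\ff,\ N\rad N]}.
\]
Then for all $m\le\fs$, with $f$ running over an orthogonal basis of $S_k(N,\chi)$,
\begin{equation}\label{eq:simple}
\frac{\Gamma(k-1)}{(4\pi)^{k-1}}\sum_f\frac{L(f\otimes g,\frac12)\,\overline{\lambda_f(m)}}{\int_{\Gamma_0(N)\backslash\mathbb H}|f|^2y^{k-2}\,dx\,dy}
=L^{ND}(\chi\xi,1)\frac{\lambda_g(m)}{\sqrt m}.
\end{equation}
If $g$ is a non-dihedral newform and $8\nmid D$, there is $B=B(k,g)$ such that, whenever $\fs\ge B$, the identity fails for some $m\le\fs+B$.
\end{theorem}

When $N\ff\mid[N,D]$ the range is the same, but there is a second main term. In general we prove the following.
\begin{itemize}
\item There is a finite formula at every critical point with $k>l$ (Theorem \ref{main}). It is stable up to $\fs$, and in general no further (Theorem \ref{stable}). Stability can begin far below $N=D$: if $N<D$ are powers of a prime $p$, $N>1$ and $\ff=p$, then $\fs=N^2/D$.
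\item The condition on $k-l$ in Theorem \ref{simple} is necessary, at least for $k\ge3$ (Proposition \ref{necessary}).
\item The average over newforms is also stable, apart from explicit terms coming from primes that divide the level exactly once and at which $\chi$ is unramified (Theorem \ref{new}). At large prime level we determine when these terms vanish (Corollary \ref{prime}).
\item At prime level $N$, stability yields $\gg\sqrt N/\log N$ central values that are non-zero mod $p$, where the argument of \cite{MR,Ne} yields one (Corollary \ref{modp}).
\end{itemize}

Nelson follows Goldfeld--Zhang \cite{GoZ} in using the Petersson and Voronoi formulas. We return to the Rankin--Selberg kernel. Its construction by holomorphic projection is classical \cite{Sh76,Sh78,Za,GZ}; see \cite{ZZ} for recent work on such kernels for Hilbert modular forms. The idea of reading its Fourier coefficients as averages is from \cite{MR}. What we add is a local treatment of the trace to level $N$, which works for arbitrary ramification and gives the exact support of the resulting sum.

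Section \ref{results} contains the statements and some checks, and Section \ref{proofs} the proofs.

\section{Results}\label{results}

\subsection{Main result}
Let $F$ be a totally real field of degree $\nu$, with integers $\fo$, discriminant $\Delta$ and adeles $\A$. Write $\N$ for the norm, and $x\succeq0$ if $x$ is non-negative at every real place. We use multi-index notation at the real places, so that $t^k=\prod t_v^{k_v}$, $\Gamma(k)=\prod\Gamma(k_v)$ and $e^{-xt}=\prod e^{-x_vt_v}$.

Let $\psi$ be the character of $\A/F$ with real components $e^{2\pi ix}$. Fix a finite idele $\delta$ generating the different. At a finite place $v$ we write $\fp,\varpi,q$ for the prime, a uniformizer and $\N\fp$, and we give $\fo_v$ volume $1$. The character $\psi^\circ_v(x)=\psi_v(x/\delta_v)$ is unramified; local Kirillov models and $\epsilon$-factors refer to it. Let $R$ denote right translation, and put
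\[
\bn(u)=\begin{pmatrix}1&u\\0&1\end{pmatrix},\quad
\on(u)=\begin{pmatrix}1&0\\u&1\end{pmatrix},\quad
\ba(t)=\begin{pmatrix}t&0\\0&1\end{pmatrix},\quad
w=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]

Let $\chi$ be an idele class character of finite order, with conductor dividing $\fN$ and $\chi_v(-1)=(-1)^{k_v}$ for real $v$. Let $M_k(\fN,\chi)$ be the space of holomorphic automorphic forms on $\GL_2(\A)$ of weight $k$ and central character $\chi$ on which $\kappa\in K_0(\fN)$ acts by $\chi(\kappa)=\prod_{v\mid\fN}\chi_v(\kappa_{22})$. Let $S_k(\fN,\chi)$ be its cuspidal subspace. For a holomorphic form $\varphi$ of weight $l$ and any level, and a finite idele $\mu$, define Fourier coefficients by
\[
\varphi(\bn(u)\ba(t\mu/\delta))=t^{l/2}\sum_{x\in F,\ x\succeq0}a_\mu(x;\varphi)e^{-2\pi xt}\psi(xu)\qquad(t\in\mathbb R_{>0}^\nu).
\]
Then $a_\mu(x;\varphi)=x^{l/2}a_{x\mu}(1;\varphi)$ for totally positive $x$. If $\varphi$ is fixed by $\ba(\hat\fo^\times)$ and $\mu$ generates the ideal $\fm$, put $\lambda_\varphi(\fm)=\N\fm^{1/2}a_\mu(1;\varphi)$. A \emph{newform} is always cuspidal, with $\lambda(\fo)=1$.

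We put $(f,f)=\frac{(4\pi)^{k-1}}{\Gamma(k-1)}\int|f|^2$, integrating over $\mathrm{PGL}_2(F)\backslash\mathrm{PGL}_2(\A)$. In the coordinates $\bn(u)\ba(t)\kappa$ the measure is $|t|^{-1}du\,d^\times t\,d\kappa$. Here $\A/F$ and $\hat\fo^\times$ have volume $1$, $d^\times t_v=dt_v/|t_v|$ for real $v$, and $K_0(\fN)\SO(2)^\nu$ has volume $\Delta$. Over $\Q$ these are the normalizations of Theorem \ref{simple}.

Fix $g\in M_l(\fD,\xi)$ with all $l_v\ge1$. Let $\omega=\chi\xi$, let $\ff$ be its conductor, and let $S$ be the set of primes dividing $\fN\fD$. For an integral ideal $\fm$ put
\begin{gather*}
L(f\otimes g,s)=L^S(\omega,2s)\sum_{\fa}\frac{\lambda_f(\fa)\lambda_g(\fa)}{\N\fa^s},\\
\M_s(\fN,\fm,g)=\sum_f\frac{L(f\otimes g,s)}{(f,f)}\overline{\lambda_f(\fm)},
\end{gather*}
where $f$ runs over an orthogonal basis of $S_k(\fN,\chi)$. Except in Proposition \ref{necessary}, all results assume that
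\begin{equation}\label{crit}
r=\frac{k-l}2-s\quad\text{and}\quad r'=\frac{k-l}2+s-1\quad\text{lie in }\mathbb Z_{\ge0}^\nu.
\end{equation}
Over $\Q$ this is exactly the condition on $k-l$ and $s$ in \cite{Ne}.

At a finite place $v$, let $n,d,c$ be the valuations of $\fN,\fD,\ff$, and let $X=\omega_v(\varpi)q^{1-2s}$. For $v\in S$ and $y\in F_v$ define operators
\begin{align*}
A_{v,0}(y)&=\int_{\fo_v}\psi_v^\circ(-yu)\,R(\bn(-u)w)\,du,\\
A_{v,j}(y)&=q^{-2js}\int_{|u|=q^j}\bar\omega_v(u)\psi_v^\circ(-yu)\,R(\on(-1/u))\,du\qquad(j\ge1),
\end{align*}
and
\[
A_v(y)=\sum_{j\ge n}A_{v,j}(y)\quad(y\ne0),\qquad
A_v(0)=\frac1{L_v(\omega,2s-1)}\sum_{j\ge n}A_{v,j}(0).
\]
Put $A(y)=\prod_{v\in S}A_v(y_v)$. When applied to $g$ the sums over $j$ are finite (Lemma \ref{support}), unless $y=0$ and $c=0$. In that case the tail is a geometric series in $X$, whose denominator cancels. So $A(y)g$ is a finite linear combination of translates of $g$ by $\mathrm{SL}_2(\hat\fo)$, and its coefficients are finite sums of coefficients of $g$ at the cusps. Finally, put
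\begin{gather*}
\fs=\frac{\fN^2}{[\fD,\ \fN\ff,\ \fN\rad\fN]},\qquad C=\bigl(-(2\pi i)^{2s}\bigr)^\nu\Delta^{1/2-2s}\omega(\delta),\\
P(y)=\prod_{v\mid\infty}\ \sum_{j=0}^{\min(r_v,r'_v)}\binom{r_v}j\frac{\Gamma(k_v-1-j)}{\Gamma(l_v+r'_v)}\frac{(-y_v)^{r'_v-j}}{(r'_v-j)!},\\
\sigma(\fa)=\prod_{v\notin S,\ v<\infty}\ \sum_{j=0}^{v(\fa)}X^j\quad(\fa\neq0),\qquad \sigma(0)=2^{-\nu}L(\omega,2s-1).
\end{gather*}
If $F=\Q$, $\omega=1$ and $s=1$, the product $P(0)\sigma(0)$ is to be read as $-2/((k-l)(k+l-2))$.

\begin{theorem}\label{main}
Let $g\in M_l(\fD,\xi)$, and let $\mu$ be a finite idele generating $\fm$. Then
\begin{multline}\label{eq:main}
\M_s(\fN,\fm,g)+\lambda_{\mathcal E}(\fm)=L^S(\omega,2s)\frac{\lambda_g(\fm)}{\N\fm^s}\\
+C\bar\omega(\mu)\N\fm^{s-1/2}\sum_{\substack{y\in\fs\fm^{-1}\\0\preceq y\preceq1}}P(y)\,\sigma(y\fm)\,a_\mu\bigl(1-y;A(y\mu)g\bigr).
\end{multline}
The sum is finite. We have $\mathcal E=0$ unless $g$ is non-cuspidal and one of the vectors $r,r'$ is zero. In that case $\mathcal E\in M_k(\fN,\bar\chi)$ is the Eisenstein series with constant term \eqref{const}.
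\end{theorem}

\begin{remark}
For $j\geq\max(d,1)$ the operator $A_{v,j}$ acts on $g$ as a Ramanujan or Gauss sum. Put $\tau_j(y)=\sum_{i=j}^{v(y)}X^i$. If $v\in S$, $n\ge d$ and $y\neq0$, then $A_v(y)$ acts by
\begin{equation}\label{scalar}
\begin{cases}
\tau_n(y)-q^{-1}X\tau_{n-1}(y)&c=0,\\
\omega_v(-y)|y|^{2s-1}\epsilon(2s,\omega_v)\,1_{v(y)\ge n-c}&c>0.
\end{cases}
\end{equation}
For squarefree $\fD$ only the operators $A_{v,0}$ can fail to be scalar, and expanding $A(y)$ gives a sum over the divisors of $\fD$, as in \cite{Ne}.
\end{remark}

\subsection{Examples and numerical verification}
Here $F=\Q$, $\chi=1$ and $\mu=m$. Each example can be checked by hand.

\begin{example}[Non-squarefree $D$]
Take $g=\eta(4z)^6\in S_3(16,\chi_{-4})$, $k=4$, $N=8$ and $s=\frac12$. Then $\fs=2$, and the average for $m=1$ is $\pi/4$. For $m=3$ only $y=2/3$ contributes. Since $\on(8)\in\GL_2(\Q_2)$ acts on $g$ by $-1$, we have $A_2(2)g=-\frac i2g$, and the average is $-\pi3^{-3/2}$. So the third coefficient of the newform spanning $S_4(8)$ should be $-4$. This is correct: the form is $\eta(2z)^4\eta(4z)^4$.
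\end{example}

\begin{example}[Weight $2$]
Take $g=\eta(z)\eta(23z)$ and $k=2$. The formula gives
\[
\M_{1/2}(5,1,g)-\tfrac15\M_{1/2}(1,1,g)=\frac{2\pi}{\sqrt{23}}\Bigl(3+\sum_{j=1}^4\lambda_g(23-5j)\sum_{b\mid j}\chi_{-23}(b)\Bigr).
\]
The bracket is $3+0-2+2-3=0$, in agreement with $S_2(5)=0$.
\end{example}

\begin{example}[Non-central points]
Take $N=1$, $g=E_4$, $k=12$ and $s=2$. The values of $m^{11/2}\M_2(1,m,g)/\zeta(4)$ for $m=1,2$ are $480$ and $-11520$, whose ratio is $\tau(2)=-24$. For $g=\eta^{24}$, $k=14$ and $s=1$ the average is empty, and \eqref{eq:main} becomes Ramanujan's identity $(1-m)\tau(m)=24\sum_{0<j<m}\sigma_1(m-j)\tau(j)$.
\end{example}

\subsection{Application: the exact stable range}
We say that the average is \emph{stable at} $\fm$ if the terms $y\ne0$ in \eqref{eq:main} sum to zero. Call a finite place \emph{exceptional} if $q=2$, $n\ge1$ and $c=d-n\ge2$. This forces $\fp^3\mid\fD$.

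\begin{theorem}\label{stable}
\leavevmode
\begin{enumerate}
\item[(a)] The average is stable at $\fm$ if $\N\fm<\N\fs$. For cuspidal $g$ it is enough that $\N\fm\le\N\fs$.
\item[(b)] If $\fN\ff\nmid[\fN,\fD]$, the term $y=0$ vanishes.
\item[(c)] Let $g$ be a newform that is not dihedral, that is, has no non-trivial self-twist. There is $B=B(F,k,g)$ with the following property. For all $\fN,\chi$ with $\N\fs\ge B$ and no exceptional place, the average is not stable at some $\fm$ with
\[
\N\fm\le\N\fs+B\,\N\fs^{1-1/\nu}.
\]
\end{enumerate}
\end{theorem}

Theorem \ref{simple} is a special case. When (b) does not apply, the second main term is as follows.

\begin{proposition}\label{dual}
Let $g$ be a newform with local components $\pi_v$. The term $y=0$ contributes $CP(0)\sigma(0)\N\fm^{s-1}\prod_{v<\infty}\lambda_v^*$ to \eqref{eq:main}, where, with $j=v(\fm)$:
\begin{enumerate}
\item[(i)] If $c=0$, then $\lambda_v^*$ is $\bar\omega(\fp)^j\lambda_g(\fp^j)$ times $1$, $X^n(1-q^{-1})$ or $X^d(1-(qX)^{-1})$, according as $n=d=0$, $n\geq\max(d,1)$ or $n<d$.
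\item[(ii)] If $c>0$ and $n+c>d$, then $\lambda_v^*=0$.
\item[(iii)] If $c=d>0$ and $n=0$, then $\lambda_v^*=\epsilon(\frac12,\pi_v)q^{-d/2}\bar\chi(\fp)^j\overline{\lambda_g(\fp^{d+j})}$.
\item[(iv)] If $0<c<d$ and $n+c\le d$, then $\lambda_v^*$ is the coefficient of $q^{-jz}$ in
\[
q^{d(1-2s)}\epsilon(2-2s,\bar\omega_v)\,\epsilon(z,\pi_v)/\gamma(z,\pi_v\otimes\bar\omega_v).
\]
\end{enumerate}
\end{proposition}

\begin{proposition}\label{necessary}
Let $F=\Q$, $k\ge3$ and $0\ne g\in S_l(D,\xi)$. Suppose that \eqref{eq:simple} holds with $m=1$ for all $N,\chi$ such that $\chi(-1)=(-1)^k$, $N\ff\nmid[N,D]$ and $\fs\ge1$. Then $k-l$ is positive and odd.
\end{proposition}

\subsection{Application: averages over newforms}
From here to the end of \S\ref{results}, $g$ is a newform. Let $\M^\#_s(\fN,\fm,g)$ be the part of $\M_s(\fN,\fm,g)$ coming from newforms of level $\fN$. Oldforms arise only at primes where $n$ exceeds the conductor exponent $c(\chi_v)$. Let $\fr$ be the product of those with $n\ge2$, and $\fq$ the product of those with $n=1$. Define a multiplicative function $\theta$ on the divisors of $\fr\fq$ by
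\[
\theta(\fp)=\begin{cases}
-1/(q-1)&\fp\mid\fr,\ n=c(\chi_v)+1,\\
-q/(q^2-1)&\fp\mid\fr,\ n=2,\ c(\chi_v)=0,\\
-1/q&\text{for the other }\fp\mid\fr,\\
\omega(\fp)q^{-2s}&\fp\mid\fq,\ \fp\nmid\fD,\\
0&\fp\mid(\fq,\fD).
\end{cases}
\]
Let $g^\fr$ be obtained from $g$ by deleting the coefficients whose index is not prime to $\fr$, and put
\[
\mathcal N_s(\fm)=\sum_{\fe\mid\fr\fq}\theta(\fe)\,\M_s(\fN/\fe,\fm,g^\fr).
\]
Theorem \ref{main} gives a finite formula for this. Let $\fs^\#$ be $\fq/(\fq,\fD)$ times the ideal $\fs$ attached to the levels $\fN/\fr$ and $\fD$.

\begin{theorem}\label{new}
For $\fm$ prime to $\fr\fq$,
\begin{equation}\label{eq:new}
\M_s^\#(\fN,\fm,g)=\mathcal N_s(\fm)-\sum_{\fo\ne\fe\mid\fq}\ \sum_{f}\frac{L(f\otimes g,s)}{(f,f)}\overline{\lambda_f(\fm)}\prod_{\fp\mid\fe}\rho_\fp(f).
\end{equation}
Here $f$ runs over the newforms in $S_k(\fN/\fe,\chi)$, its norm and $L$-function are taken at that level, and
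\[
\rho_\fp(f)=\frac{(q+1)(1+q\theta(\fp))-q^{1-s}\lambda_f(\fp)\lambda_g(\fp)}{(q+1)^2-q|\lambda_f(\fp)|^2}.
\]
The terms $y\ne0$ contribute nothing to $\mathcal N_s(\fm)$ if $\N\fm\le\N\fs^\#$.
\end{theorem}

So the newform average is stable in this range whenever $\fq=\fo$, for instance at every powerful level. For newforms of coprime levels, $L(f\otimes g,s)$ is the automorphic $L$-function. At a common prime of the levels its Euler factor may differ from the automorphic one, as in \cite{Ne}.

\begin{corollary}\label{central}
Let $\chi=1$, $s=\frac12$ and $(\fN,\fm\fD)=1$, and suppose that $\N(\fm\fD\fr^2)\le\N\fN$. Put $\epsilon_0=(-1)^\nu\xi(\fN)\epsilon(g)^2$, where $\epsilon(g)$ is the root number of $g$. Then
\begin{equation}\label{eq:central}
\mathcal N_{1/2}(\fm)=\frac{L^{\fr\fD}(\xi,1)\lambda_g(\fm)+\epsilon_0L^{\fr\fD}(\bar\xi,1)\overline{\lambda_g(\fm)}}{\N\fm^{1/2}}\prod_{\fp\mid\fr}(1+\theta(\fp)).
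\end{equation}
This equals $\M^\#_{1/2}(\fN,\fm,g)$ if the $L$-values of lower level in \eqref{eq:new} vanish, or if $\xi(\fp)=-1$ and $\lambda_g(\fp)=0$ for all $\fp\mid\fq$.
\end{corollary}

\begin{remark}
Let $F=\Q$. If $g$ is any newform of weight one, icosahedral forms included, the last condition holds at the primes whose Frobenius is conjugate to complex conjugation. These have positive density. If $g$ is a cuspidal class group theta series, $k=2$, $m=1$ and $N=p^{n}$ with $p$ inert and $n\geq3$ odd, the average is $2(1-p^{-2})L(\xi,1)$. Martin \cite[Thm 1.1]{Ma} proves this for $p>D$; here $p^{n-2}\ge D$ suffices.
\end{remark}

The last term of \eqref{eq:new} cannot be dropped in general.

\begin{corollary}\label{prime}
Let $\chi=1$, and let $\fN=\fp$ be a prime whose norm is large in terms of $F,k,g$. The following are equivalent.
\begin{enumerate}
\item $\M_s^\#(\fp,\fm,g)=\mathcal N_s(\fm)$ for all $\fm$ prime to $\fp$ with $\N(\fm\fD)\le\N\fp$.
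\item For every newform $f\in S_k(\fo,1)$ with $L(f\otimes g,s)\ne0$, we have $s=\frac12$, $\xi(\fp)=-1$ and $\lambda_f(\fp)\lambda_g(\fp)=0$.
\end{enumerate}
\end{corollary}

For instance, if $s>1$ and $S_k(\fo,1)\ne0$, the Euler product shows that (1) fails for all large $\fp$.

\subsection{Application: non-vanishing mod $p$}
Fix an extension $|\cdot|_p$ of the $p$-adic absolute value to $\mathbb C$.

\begin{corollary}\label{modp}
Let $F=\Q$, and assume the hypotheses of Corollary \ref{central} for $m=1$, together with one of the two conditions in its last sentence. For a newform $f$ of level $N$ put $\Lambda_f=L(f\otimes g,\frac12)/(f,f)$. Suppose that $\Lambda=\sum_f\Lambda_f$, which is given by \eqref{eq:central}, is non-zero. Then the number of $f$ with $|\Lambda_f|_p\ge|\Lambda|_p$ exceeds the number of primes $\ell$ with
\[
\ell^2\le N/(D\fr^2),\qquad \ell\nmid pND,\qquad\xi(\ell)=1,\qquad\ell\not\equiv1\pmod p.
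\]
For prime $N$ and $p\nmid2D$, there are therefore $\gg_{p,D}\sqrt N/\log N$ such $f$.
\end{corollary}

In the cuspidal case of \cite{MR} one has $\Lambda=2L(\xi,1)$. For $p\nmid6D$ prime to the class number, the inequality then says that $\Lambda_f/\pi$ is non-zero mod $p$ in their sense: its valuation is not positive.

\section{Proofs}\label{proofs}

\subsection{The basic idea}
The average is a Fourier coefficient of the holomorphic projection of the trace of $gE$, for an Eisenstein series $E$. Under \eqref{crit} this series is nearly holomorphic. The projection is then a differential operator, so no question of convergence arises in weight $2$ or for non-cuspidal $g$. We take the trace inside the Whittaker integral of $E$. At most one coset contributes at each point of integration, and this produces the operators $A_v$. They are Fourier transforms of vector-valued functions, so their support is governed by the periods of those functions.

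\subsection{The local operators}
Fix $v\in S$. Put $e_0=d$ and $e_j=\max(1,c,d-j)$ for $j\ge1$. If $n=0$, then $d\ge\max(1,c)$. Hence in all cases $j-e_j$ is strictly increasing for $j\ge n$, and $v(\fs)=n-e_n$.

\begin{lemma}\label{support}
Let $j\geq n$.
\begin{enumerate}
\item[(a)] $A_{v,j}(y)g=0$ if $v(y)<j-e_j$. In particular $A_v(y)g=0$ if $v(y)<v(\fs)$.
\item[(b)] $A_{v,j}(0)g=0$ if $c>0$ and $j+c>d$.
\item[(c)] If $g$ is a newform, $v$ is not exceptional and $v(y)=v(\fs)$, then $A_v(y)g\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\in\fo_v$ put $\phi_0(u)=R(\bn(-u)w)g$. For $j\ge1$ put $\phi_j(u)=\bar\omega_v(u)R(\on(-\varpi^j/u))g$ if $u$ is a unit, and $\phi_j(u)=0$ otherwise. Then
\[
A_{v,j}(y)g=X^j\int_{\fo_v}\phi_j(u)\psi^\circ_v(-y\varpi^{-j}u)\,du.
\]
Since $\on(\fp^d)$ fixes $g$, the function $\phi_j$ is periodic mod $\fp^{e_j}$. This proves (a).

In (b) we have $j\ge1$. The vector $R(\on(-\varpi^j/u))g$ is unchanged when $u$ is multiplied by a unit congruent to $1$ mod $\fp^{c-1}$, and $\omega_v$ is non-trivial on these units. So the integral vanishes.

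In (c), part (a) gives $A_v(y)g=A_{v,n}(y)g$. For a unit $b$ we have $R(\ba(b))\phi_j(u)=\omega_v(b)\phi_j(bu)$, and so
\begin{equation}\label{homog}
R(\ba(b))A_v(y)g=\omega_v(b)A_v(y/b)g.
\end{equation}
If (c) fails, then $A_{v,n}(y)g$ therefore vanishes for all $y$ of valuation $n-e$, where $e=e_n$. By Fourier inversion, $\phi_n$ is periodic mod $\fp^{e-1}$.

The newform $g$ is not fixed by $\on(\fp^{d-1})$, since this group, $\bn(\fo_v)$ and $\ba(\fo_v^\times)$ generate $K_1(\fp^{d-1})$. This rules out $n=0$. If $n\ge1$, then $\phi_n$ is not constant, so $e\ge2$. Comparing $\phi_n(u)$ with $\phi_n(u/(1+b))$ gives
\[
R(\on(-\varpi^nb/u))g=\bar\omega_v(1+b)g\qquad(b\in\fp^{e-1},\ u\in\fo_v^\times).
\]
If $c<e$, then $e=d-n$ and $\on(\fp^{d-1})$ fixes $g$, which is false. So $c=e$. The right side is then not always $g$, which forces $d-n=e$. Varying $u$, we see that the non-trivial character $b\mapsto\omega_v(1+b)$ of $\fp^{e-1}/\fp^e$ is constant on the non-zero elements. Hence $q=2$, and $v$ is exceptional.
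\end{proof}

\subsection{Proof of Theorem \ref{main}}
\subsubsection{The kernel}
For now let $s$ be a complex variable. Define $\Phi=\prod\Phi_v$ on $\GL_2(\A)$ by
\[
\Phi\left(\begin{pmatrix}\alpha&*\\0&\beta\end{pmatrix}h\right)=\bar\omega(\beta)|\alpha/\beta|^s\Phi(h),\qquad\Phi_v(1)=1,
\]
and the following conditions. At real $v$ it has weight $k_v-l_v$, and at finite $v\notin S$ it is spherical. For $v\in S$ and $\kappa\in\GL_2(\fo_v)$, it equals $\bar\omega_v(\kappa_{22})$ if $\kappa\in K_0([\fN,\fD])$, and $0$ otherwise. Put
\[
E(h)=L^S(\omega,2s)\sum_{\gamma}\Phi(\gamma h),\qquad
G=\sum_{\kappa\in K_0(\fN)/K_0([\fN,\fD])}\chi(\kappa)R(\kappa)(gE),
\]
where $\gamma$ runs over $\GL_2(F)$ modulo upper triangular matrices on the left. The series $E$ continues meromorphically, with moderate growth \cite[\S19]{Ja}. The function $G$ has weight $k$, level $\fN$ and character $\bar\chi$.

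The map $f\mapsto f^*$, where $f^*(h)=\overline{f(h\,\ba(-1)_\infty)}$, is an antilinear isometry from $S_k(\fN,\chi)$ onto $S_k(\fN,\bar\chi)$, and $\lambda_{f^*}=\overline{\lambda_f}$. Unfolding gives
\begin{align}
\int\overline{f^*}G&=\Delta\,L^S(\omega,2s)\sum_\fa\frac{\lambda_f(\fa)\lambda_g(\fa)}{\N\fa}\Bigl(\frac\Delta{\N\fa}\Bigr)^{s-1}\int_{\mathbb R_{>0}^\nu}t^{l+r'}e^{-4\pi t}\,d^\times t\notag\\
&=\Delta^s\,\Gamma_s\,L(f\otimes g,s),\qquad\text{where }\Gamma_s=\frac{\Gamma(l+r')}{(4\pi)^{l+r'}}.\label{unfold}
\end{align}

\subsubsection{The Fourier expansion}
For an idele $t$ and $\kappa\in\GL_2(\hat\fo)$, the Bruhat decomposition gives
\begin{multline}\label{bruhat}
\frac{E(\bn(u)\ba(t)\kappa)}{L^S(\omega,2s)}=|t|^s\Phi(\kappa)\\
+\frac{\bar\omega(t)|t|^{1-s}}{\Delta^{1/2}}\sum_{y\in F}\psi(yu)\prod_v\int_{F_v}\Phi_v(w^{-1}\bn(b)\kappa_v)\psi_v(-yt_vb)\,db.
\end{multline}
We evaluate the local integrals.

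Let $v$ be finite. If $|b|\le1$, put $\kappa_b=w^{-1}\bn(b)$. If $|b|>1$, put $\kappa_b=\on(1/b)$, so that $w^{-1}\bn(b)=\left(\begin{smallmatrix}1/b&-1\\0&b\end{smallmatrix}\right)\kappa_b$; the triangular factor contributes $\bar\omega_v(b)|b|^{-2s}$. For $v\in S$, the value $\Phi_v(\kappa_b\kappa)$ vanishes unless $\kappa$ lies in the coset of $\kappa_b^{-1}$. This coset occurs in the trace exactly when $n=0$ or $|b|\ge q^n$. Summing over the cosets at $v$, we get
\begin{equation}\label{trace}
\sum_\kappa\chi(\kappa)R(\kappa)g\int_{F_v}\Phi_v(w^{-1}\bn(b)\kappa)\psi_v^\circ(-yb)\,db=\sum_{j\ge n}A_{v,j}(y)g.
\end{equation}
For $v\notin S$ the integral is $(1-X/q)\sum_{j=0}^{v(y)}X^j$. Its first factor cancels the Euler factor of $L^S(\omega,2s)$.

Let $v$ be real, and drop it from the notation. The integral is
\[
\hat\Phi(\tau)=\int_{\mathbb R}(b-i)^{r}(b+i)^{-r'-1}e^{-2\pi i\tau b}\,db.
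\]
For $\tau\ne0$ it continues to an entire function of $s$, on bending the ends of the contour into the half-plane where the exponential decays. Under \eqref{crit} the only singularity of the integrand is a pole at $-i$. So $\hat\Phi(\tau)=0$ for $\tau<0$, while for $\tau>0$ the residue gives $\hat\Phi(\tau)=V(\tau)$, where
\[
V(\tau)=\pi(-2i)^{2-2s}e^{-2\pi\tau}\sum_{j=0}^{\min(r,r')}\binom rj\frac{(-4\pi\tau)^{r'-j}}{(r'-j)!}.
\]
For $\tau=0$, Cauchy's beta integral gives
\[
\hat\Phi(0)=i^{l-k}2^{2-2s}\pi\frac{\Gamma(2s-1)}{\Gamma(r'+1)\Gamma(-r)}.
\]
At a point \eqref{crit} with $s\le\frac12$, the quotient of the two poles gives $\hat\Phi(0)=\frac\pi2(-2i)^{2-2s}\binom r{r'}=\frac12V(0)$. If $s\ge1$, both $\hat\Phi(0)$ and $V(0)$ vanish. In the term $y=0$, the product of these $\nu$ integrals is multiplied by $L(\omega,2s-1)$. Its pole matters only if $\nu=1$, $\omega=1$ and $s=1$, and then
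\begin{equation}\label{pole}
\lim_{s\to1}\zeta(2s-1)\hat\Phi(0)=-\pi/(k-l).
\end{equation}
The factor $L^S(\omega,2s)$ is finite, because $\omega$ is totally odd when $s=\frac12$. So $E$ is regular at the points \eqref{crit}. From now on $s$ is such a point.

View $t^{-(k-l)/2}E$, with its finite component fixed, as a function of $z=u+it\in\mathbb H^\nu$. We have shown that it is a polynomial in the $t_v^{-1}$, whose coefficients are holomorphic Fourier series supported on $y\succeq0$. We claim that its degree in $t_v^{-1}$ is at most $(k_v-l_v)/2$. The non-constant terms have degree $\min(r_v,r'_v)$. The constant term is a combination of $t^{-r}$ and $t^{-r'}$. The first is absent for $s<0$, by the trivial zeros of $L(\omega,2s)$, and the second is absent for $s>1$. This proves the claim. Hence $t^{-k/2}G$ has the same shape, with degrees less than $k_v/2$.

\subsubsection{Holomorphic projection}
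We use Shimura's algebraic projection \cite{Sh76,Sh78}, and recall the argument. Let
\[
\mathcal D_v=\Bigl(2i\frac{\partial}{\partial z_v}+\frac{k_v-2}{t_v}\Bigr)\circ2it_v^2\frac{\partial}{\partial\bar z_v}
\]
be the composite of the lowering and raising operators. For holomorphic $\varphi$,
\begin{equation}\label{casimir}
\mathcal D_v(t_v^{-j}\varphi)=j(k_v-1-j)t_v^{-j}\varphi+2ij\,t_v^{1-j}\,\partial\varphi/\partial z_v.
\end{equation}
If $1\le j<k_v/2$, then $k_v-1-j\ge1$. So
\[
G'=\prod_v\prod_{1\le j<k_v/2}\Bigl(1-\frac{\mathcal D_v}{j(k_v-1-j)}\Bigr)G
\]
lies in $M_k(\fN,\bar\chi)$. The difference $G-G'$ is a sum of images of the $\mathcal D_v$. Integration by parts shows that it is orthogonal to holomorphic cusp forms. Put
\[
H=\frac{\Gamma(k-1)}{(4\pi)^{k-1}\Delta^s\Gamma_s}G'.
\]
By \eqref{unfold}, the cuspidal part of $H$ is $\sum_fL(f\otimes g,s)f^*/(f,f)$. If $\mathcal E$ is its Eisenstein part, the left side of \eqref{eq:main} is therefore $\lambda_H(\fm)$.

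On constant terms the $\mathcal D_v$ act diagonally, and the projection kills every monomial $t^{-j}$ with $j\ne0$. So the constant term of $H$ is
\begin{equation}\label{const}
\frac{\Gamma(k-1)}{(4\pi)^{k-1}\Delta^s\Gamma_s}\sum_\kappa\chi(\kappa)R(\kappa)(g_0E_0),
\end{equation}
where $g_0$ is the constant term of $g$, and $E_0$ is the part of the constant term of $E$ proportional to $t^{(k-l)/2}$. This vanishes if $g$ is cuspidal, or if $r\ne0$ and $r'\ne0$. Then $\mathcal E=0$.

It remains to compute $\lambda_H(\fm)$. Let $W_G(t)$ be the coefficient of $\psi(u)$ in $G(\bn(u)\ba(t\mu/\delta))$. For $\varphi=e^{2\pi iz}$, the right side of \eqref{casimir} is $j((k-1-j)t^{-j}-4\pi t^{1-j})\varphi$, and
\[
\int_0^\infty\bigl((k-1-j)t^{-j}-4\pi t^{1-j}\bigr)t^{k-1}e^{-4\pi t}\,d^\times t=0\qquad(1\le j\le k-2).
\]
So the next integral is unchanged when $G$ is replaced by $G'$, which gives
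\begin{equation}\label{proj}
\lambda_H(\fm)=\frac{\N\fm^{1/2}}{\Delta^s\Gamma_s}\int_{\mathbb R_{>0}^\nu}W_G(t)\,t^{k/2-1}e^{-2\pi t}\,d^\times t.
\end{equation}
By \eqref{bruhat} and \eqref{trace}, outside the case \eqref{pole},
\begin{multline}\label{WG}
W_G(t)=L^S(\omega,2s)\Bigl(\frac{\Delta}{\N\fm}\Bigr)^st^{s+l/2}e^{-2\pi t}a_\mu(1;g)\\
+\frac{\omega(\delta/\mu)}{\Delta^{1/2}}\Bigl(\frac\Delta{\N\fm}\Bigr)^{1-s}t^{1-s+l/2}\sum_{0\preceq y\preceq1}V(yt)e^{-2\pi(1-y)t}\sigma(y\fm)a_\mu(1-y;A(y\mu)g).
\end{multline}
Only $y\in\fs\fm^{-1}$ contribute, by Lemma \ref{support}(a) and the definition of $\sigma$. These are the points of a lattice in a bounded set, so the sum is finite. Insert \eqref{WG} in \eqref{proj}. The first line gives the first term of \eqref{eq:main}. For the second, use $l+r+r'=k-1$ to obtain, at each real place,
\[
\frac1{\Gamma_s}\int_0^\infty V(yt)e^{-2\pi(2-y)t}t^{l+r}\,d^\times t=\pi(-2i)^{2-2s}(4\pi)^{2s-1}P(y)=-(2\pi i)^{2s}P(y).
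\]
In the case \eqref{pole}, $V(0)\sigma(0)$ is replaced by $-\pi/(k-l)$. The integral becomes $-\frac\pi{k-l}\cdot\frac{4\pi}{l+r}$, which matches our convention for $P(0)\sigma(0)$. \qed

\subsection{Proofs of applications}
\subsubsection{The stable range}
\begin{proof}[Proof of Theorem \ref{stable}]
A non-zero $y$ in \eqref{eq:main} satisfies $\N\fs\le\N y\,\N\fm\le\N\fm$. The last inequality is strict unless $y=1$, and the term $y=1$ vanishes for cuspidal $g$. This proves (a). The hypothesis of (b) says that $c>0$ and $n+c>d$ at some place, so Lemma \ref{support}(b) applies.

For (c) we construct an $\fm$ for which exactly one $y\neq0$ occurs. Put $\varsigma=\prod\varpi^{v(\fs)}$ and $\varphi=A(\varsigma)g$. As $g$ is a pure tensor, $\varphi\ne0$ by Lemma \ref{support}(c). Where $n\ge d$, the operator $A_v$ is scalar. Where $n<d$, the line spanned by $A_v(\varsigma_v)g$ depends only on $n$ and on the restriction of $\omega_v$ to the units, which has conductor at most $d$. So up to scalars $\varphi$ belongs to a finite set depending only on $g$, and our constants may depend on it.

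The function $\alpha(t)=a_t(1;\varphi)$ on the finite ideles is invariant under an open subgroup $U\subset\hat\fo^\times$. Let $\mathcal C$ be the finite group of finite ideles modulo $U$ and the totally positive elements of $F$. We claim that the support of $\alpha$ meets every class $t_0\in\mathcal C$. The characters $\eta$ of $\mathcal C$ are idele class characters. Since $g$ has no self-twist, the forms $\varphi\cdot(\eta\circ\det)$ lie in distinct cuspidal representations. Hence $\sum_\eta\bar\eta(t_0)\,\varphi\cdot(\eta\circ\det)$ is a non-zero holomorphic cusp form. Its coefficient $a_t(1;\cdot)$ is $|\mathcal C|\alpha(t)$ on the class $t_0$ and zero elsewhere. This proves the claim.

Fix a point of the support in each class. There is a totally positive $z\in F$ such that $z\varsigma$ is congruent mod $U$ to one of these points. Then $\alpha(z\varsigma)\ne0$ and $\N z\ll\N\fs^{-1}$. By Dirichlet's unit theorem we may multiply $z$ by a totally positive unit in $U$ so that $z_v\ll\N\fs^{-1/\nu}$ at every real place. Put
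\[
\mu=(1+z)\varsigma,\qquad\fm=(1+z)\fs,\qquad y_0=(1+z)^{-1}.
\]
Then $\N\fm$ satisfies the required bound.

The ideal $\fm$ is integral. Indeed, replacing $\kappa$ by $\bn(-b)\kappa$ in \eqref{trace} shows that $R(\bn(b))\varphi=\psi^\circ(-\varsigma b)\varphi$ for $b\in\hat\fo$. On the other hand, $R(\bn(b))$ multiplies $\alpha(t)$ by $\psi^\circ(tb)$. So $\alpha(z\varsigma)\ne0$ forces $z\varsigma+\varsigma\in\hat\fo$.

The non-zero $y$ in \eqref{eq:main} have the form $\beta y_0$, with $\beta\in\fo$ totally positive and $\beta\preceq1+z$. For large $\N\fs$ the trace of $\beta$ is less than $\nu+1$, hence at most $\nu$. Since $\N\beta\ge1$, the inequality of the means gives $\beta=1$. As $\sigma(\fs)=1$, the only term is
\[
P(y_0)(1-y_0)^{l/2}\alpha(z\varsigma).
\]
Each factor of $P$ is a non-zero polynomial, and so has no zero in some interval $(1-\varepsilon,1)$. The term is therefore non-zero for large $\N\fs$.
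\end{proof}

\begin{proof}[Proof of Proposition \ref{dual}]
Let $W$ be the newvector in the Kirillov model of $\pi_v$, so that $W(\varpi^j)=\lambda_g(\fp^j)q^{-j/2}$. We must compute $\lambda^*_v=q^{j/2}\bar\omega_v(\mu_v)(A_v(0)W)(\mu_v)$, with $A_v(0)=1$ for $v\notin S$. Case (ii) is Lemma \ref{support}(b).

In case (i), let $v\in S$, and put $\Pi_i=\int_{\fp^i}R(\on(b))W\,db$ for $i\ge1$. The substitution $b=-1/u$ gives
\begin{equation}\label{shell}
A_{v,i}(0)W=(qX)^i(\Pi_i-\Pi_{i+1}).
\end{equation}
We have $\Pi_i=q^{-i}W$ for $i\ge d$. For $n\le i<d$ we have $c(\xi_v)=c(\chi_v)\le i$, so $\Pi_i$ is a multiple of the trace of $W$ to level $\fp^i$, and vanishes. If $n=0$, then \eqref{shell} also holds for $i=0$ with $\Pi_0=0$, because $A_{v,0}(0)W+\Pi_1$ is a multiple of the trace to level one. Now sum over $i\ge n$ and multiply by $1-X$.

For the other cases, put $Z(z,W',\eta)=\int W'(t)\eta(t)|t|^{z-1/2}d^\times t$. The local functional equation \cite[Thm 2.18]{JL} is
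\[
Z(1-z,R(w)W',\bar\eta\bar\xi_v)=\gamma(z,\pi_v\otimes\eta)Z(z,W',\eta)
\]
for unitary $\eta$. It gives
\[
(R(w)W)(t)=\epsilon(\tfrac12,\pi_v)\xi_v(t)\overline{W(\varpi^dt)}.
\]
The vector $A_{v,0}(0)W$ is the restriction of this function to $\fo_v$. In case (iii) the terms $i\ge1$ vanish by Lemma \ref{support}(b), and the formula follows.

In case (iv) we have $d\ge2$ and $c(\xi_v)<d$. So $W=1_{\fo_v^\times}$, the function $R(w)W$ is supported on $|t|=q^d$, and $A_{v,0}(0)W=0$. Since $w\on(-b)=\bn(b)w$,
\[
(R(w)A_v(0)W)(t)=(R(w)W)(t)\sum_{i\ge\max(n,1)}\int_{v(b)=i}\omega_v(b)|b|^{2s-2}\psi_v^\circ(bt)\,db.
\]
Only $i=d-c$ contributes. It lies in the range of summation, and gives $\bar\omega_v(t)q^{d(1-2s)}\epsilon(2-2s,\bar\omega_v)$. The functional equation with $\eta=\bar\omega_v$ now shows that $Z(z,A_v(0)W,\bar\omega_v)$ is the function in (iv). By \eqref{homog}, its coefficients are the numbers $\lambda_v^*$.
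\end{proof}

\begin{proof}[Proof of Proposition \ref{necessary}]
Choose a primitive $\omega$ of parity $(-1)^{k-l}$ whose conductor $\ff>1$ is divisible by $D$. Take $\chi=\omega\bar\xi$ and $N=\ff M$, for any $M\ge1$. The hypothesis applies to each such pair. At $s=\frac12$ the function $G=gE$ is bounded. Since $k\ge3$, unfolding the first Poincar\'e series shows that the right side of \eqref{proj} still equals the average.

In \eqref{WG} we must now write $\hat\Phi$ for $V$ and sum over all integers $y$. The terms $y\ge0$ vanish, by Lemma \ref{support}(b) and cuspidality. By \eqref{scalar}, the terms $y<0$ contribute a non-zero multiple of $T(M)$ plus a linear combination of the $T(M')$ with $M'$ a proper divisor of $M$. Here, with $\beta=(k+l-1)/2$,
\begin{gather*}
T(M)=\sum_{j\ge1}\Theta(Mj)\sum_{b\mid j}\bar\omega(b),\qquad\Theta(h)=\lambda_g(1+h)(1+h)^{(l-1)/2}J(h),\\
J(h)=\int_0^\infty\hat\Phi(-ht)e^{-2\pi(2+h)t}t^{\beta}\,d^\times t.
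\end{gather*}
Put $\alpha=(1+k-l)/2$, and let $U$ be the confluent hypergeometric function. We use the classical evaluations
\[
\hat\Phi(-\tau)=\frac{2\pi i^{l-k}}{\Gamma(1-\alpha)}e^{-2\pi\tau}U(\alpha,1,4\pi\tau),\qquad\int_0^\infty e^{-\tau}U(\alpha,1,\tau)\tau^\beta\,d^\times\tau=\frac{\Gamma(\beta)^2}{\Gamma(k)}.
\]
With Deligne's bound they give $\Theta(h)\ll h^{-k/2+\varepsilon}$, even with absolute values inside the integral. This justifies integrating term by term. They also show that $h^\beta J(h)$ has a non-zero limit, unless $\alpha$ is a positive integer.

The hypothesis and induction give $T(M)=0$ for all $M$. The divisor sum and its Dirichlet inverse are $\ll j^\varepsilon$, and $k/2>1$, so M\"obius inversion gives $\Theta=0$. As $g$ has infinitely many non-zero coefficients, $\alpha$ is a positive integer.
\end{proof}

\subsubsection{Newforms}
The sieve defining $\mathcal N_s$ is modelled on Rouymi's formula at prime power level \cite{Ro} (see also \cite{Ne2}) and, at the primes of $\fq$, on \cite[\S2.2]{Ne}. The following lemma handles all characters together.

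Let $\pi'$ be a unitary generic irreducible representation of $\GL_2(F_v)$, with central character $\chi_v$ and conductor exponent $n'$. Write $L(z,\pi')=Q(q^{1/2-z})^{-1}$; the polynomial $Q$ has no zero in the closed unit disc. By newvector theory \cite{Ca}, the map $W\mapsto\sum_iW(\varpi^i)T^i$ identifies the $K_1(\fp^j)$-fixed vectors isometrically with the subspace
\[
\mathcal V_j=\{Q_1(T)/Q(T):\deg Q_1\le j-n'\}
\]
of the Hardy space $H^2$ of the disc. Let $\mathcal K_j$ be the orthogonal projection of $1$ to $\mathcal V_j$. It is the reproducing kernel at $T=0$.

\begin{lemma}\label{hardy}
For $j\ge\max(n',1)$ we have $\mathcal K_j=1-\overline{\mathcal B(0)}\mathcal B$, where $\mathcal B(T)=T^{j-n'+1}\bar Q(1/T)/Q(T)$. In particular, $\mathcal K_j(0)$ is $1-q^{-1}$ if $j=c(\chi_v)$, is $1-q^{-2}$ if $j=1$ and $c(\chi_v)=0$, and is $1$ otherwise.
\end{lemma}

\begin{proof}
If $n'=0$, then $Q$ has degree $2$, with leading coefficient of modulus $q^{-1}$. If $n'=1$ and $c(\chi_v)=0$, the degree is $1$ and the modulus is $q^{-1}$. If $n'=c(\chi_v)>0$, the degree is $1$ and the modulus is $q^{-1/2}$. Otherwise $Q=1$. So $\mathcal B$ is a Blaschke product of degree $j-n'+1=\dim\mathcal V_j$. Integration over the circle shows that $\mathcal V_j$ is orthogonal to $\mathcal BH^2$, so it is the orthogonal complement. This gives the formula, and $\mathcal K_j(0)=1-|\mathcal B(0)|^2$ is read off from the list.
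\end{proof}

\begin{proof}[Proof of Theorem \ref{new}]
For \eqref{eq:new} we may take $\operatorname{Re}s$ large and then continue analytically. Let $f$ be a newform of level dividing $\fN$. The forms it generates at level $\fN/\fe$ make up a tensor product of spaces $\mathcal V_j$. The inner product, the $L$-series and the $\fm$th coefficient all factor accordingly. At $\fp\mid\fr\fq$ the coefficient is evaluation at $T=0$. So $f$ contributes to $\mathcal N_s(\fm)$ the quantity $L(f\otimes g,s)\overline{\lambda_f(\fm)}/(f,f)$, taken at its own level, times $\prod_{\fp\mid\fr\fq}(\beta_n+\theta(\fp)\beta_{n-1})$. Here $\beta_j=0$ for $j<n'$, $\beta_0=1$ if $n'=0$, and otherwise
\[
\beta_j=\frac{\|1/Q\|^2}{[K_0(\fp^{n'}):K_0(\fp^j)]}\cdot\frac{\Psi(\mathcal K_j)}{L_\fp(f\otimes g,s)}.
\]
The functional $\Psi$ sends $T^i$ to $\lambda_{g^\fr}(\fp^i)q^{i(1/2-s)}$.

Let $\fp\mid\fr$, so that $\Psi$ is evaluation at $0$. If $n'=n$, then $Q=1$ and the factor is $1$. If $n'<n$, it is a multiple of $\mathcal K_n(0)+q\theta(\fp)\mathcal K_{n-1}(0)$. This vanishes by Lemma \ref{hardy}.

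Let $\fp\mid\fq$, and write $\theta=\theta(\fp)$. If $n'=1$, the factor is $1$. If $n'=0$, then $Q=1-\alpha T+\chi(\fp)q^{-1}T^2$, where $\alpha=\lambda_f(\fp)q^{-1/2}=\chi(\fp)\bar\alpha$. Lemma \ref{hardy} and a residue calculation give
\[
\mathcal K_1=\frac{(1-q^{-1})(1+q^{-1}-\alpha T)}{Q},\qquad\|1/Q\|^2=\frac{1+q^{-1}}{(1-q^{-1})((1+q^{-1})^2-|\alpha|^2)}.
\]
Define $x_1,x_2$ by $x_1+x_2=\lambda_g(\fp)q^{1/2-s}$ and $\chi(\fp)x_1x_2=q\theta$. By the Hecke recursion, $\Psi(h)=(x_1h(x_1)-x_2h(x_2))/(x_1-x_2)$, read as a limit if $x_1=x_2$. The Euler factor is $L_\fp=1/(Q(x_1)Q(x_2))$, and
\[
\Psi(1/Q)=(1-\theta)L_\fp,\qquad\Psi(\alpha T/Q)=\bigl(\lambda_f(\fp)\lambda_g(\fp)q^{-s}-q\theta|\alpha|^2\bigr)L_\fp.
\]
Therefore
\[
\beta_1+\theta=\frac{(1+q^{-1})(1-\theta)-\lambda_f(\fp)\lambda_g(\fp)q^{-s}+q\theta|\alpha|^2}{q((1+q^{-1})^2-|\alpha|^2)}+\theta=\rho_\fp(f).
\]
This proves \eqref{eq:new}.

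Now apply Theorem \ref{main} to each term of $\mathcal N_s$. At $\fp\mid\fr$ the level of $g^\fr$ has exponent $d'$, where $d'=d$, or $d'=2$, or $d'=d+1$ and $d=c(\xi_v)$. For $j\in\{n-1,n\}$ this does not change $e_j$. Indeed, if $d'\neq d$ then either $d'-j\le1$, or $c(\chi_v)\le j<d=c(\xi_v)$ and so $c=d\ge d'-j$. Thus $v(y\fm)\ge n-1-e_{n-1}$ in every term that contributes. At $\fp\mid\fq$ with $\fp\nmid\fD$, the two levels combine, by \eqref{scalar}, to give the factor
\begin{equation}\label{tau}
(\tau_1-\theta\tau_0)+\theta\tau_0=\tau_1,
\end{equation}
which is supported on $\fp$. So only $y\in\fs^\#\fm^{-1}$ contribute, and we conclude as in Theorem \ref{stable}(a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{central}]
Here $\fs^\#=\fN/(\fD\fr^2)$. The first terms of \eqref{eq:main} sum to the first term of \eqref{eq:central}. Since $P(0)=1$, the functional equation of $L(\xi,z)$ gives
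\[
CP(0)\sigma(0)=\xi(\delta)^2L(\bar\xi,1)\prod_{v<\infty}\epsilon(0,\xi_v).
\]
For $v\mid\fD$, Proposition \ref{dual} gives
\[
\epsilon(0,\xi_v)\lambda_v^*=\epsilon(\tfrac12,\pi_v)^2\,\overline{\lambda_g(\fp^j)}/L_v(\bar\xi,1).
\]
To see this, use $\epsilon(\frac12,\pi_v)^2=\xi(\fp)^d$ in case (i), and $\epsilon(\frac12,\pi_v)=\overline{\lambda_g(\fp)}^{\,d}\epsilon(\frac12,\xi_v)$ in case (iii). In case (iv), use $\epsilon(\frac12,\pi_v)\epsilon(\frac12,\tilde\pi_v)=\xi_v(-1)=\epsilon(0,\xi_v)\epsilon(1,\bar\xi_v)$.

The local factor is $\overline{\lambda_g(\fp^j)}$ for $v\notin S$. For $\fp\mid\fq$ it is $X=\xi(\fp)$, by \eqref{tau}. For $\fp\mid\fr$, apply \eqref{shell} to the local component $W=1_{\fo_v^\times}$ of $g^\fr$. We have $\Pi_i(1)=q^{-i}$ for $i\ge2$. Also $q\Pi_1$ is the orthogonal projection of $W$ to level $\fp$, so $\Pi_1(1)=q^{-1}(1-q^{-2})$ by Lemma \ref{hardy}. The factor at level $\fp^i$ is thus $(1-q^{-1})X^i$ for $i\ge2$, and $(1-q^{-1}-q^{-2})X+q^{-2}X^2$ for $i=1$. For every $n\ge2$, the levels $\fp^n$ and $\fp^{n-1}$ combine to give
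\[
(1+\theta(\fp))X^n/L_v(\bar\xi,1).
\]
Finally, $\epsilon(g)=i^{\sum l_v}\xi(\delta)\prod_{v<\infty}\epsilon(\frac12,\pi_v)$, and each $l_v$ is odd. This proves \eqref{eq:central}. The last assertion follows from \eqref{eq:new} and the formula for $\rho_\fp$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{prime}]
A form of level one is determined by finitely many coefficients. So for large $q$, \eqref{eq:new} shows that (1) holds if and only if $L(f\otimes g,s)\rho_\fp(f)=0$ for every newform $f$ of level one. Unless $s=\frac12$ and $\xi(\fp)=-1$, the first term in the numerator of $\rho_\fp(f)$ has modulus $\gg q^{3/2-s}$, since $\xi$ has finite order. The second has modulus at most $4q^{1-s+7/32}$, by the bound $|\lambda(\fp)|\le2q^{7/64}$ of \cite{BB}. Hence $\rho_\fp(f)\ne0$. In the remaining case the numerator is $-q^{1/2}\lambda_f(\fp)\lambda_g(\fp)$.
\end{proof}

\subsubsection{Non-vanishing mod $p$}
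The link between non-vanishing and linear independence of Hecke operators is well known; see \cite{KMV}, and \cite{BM} for a version mod $p$. Stability makes the relevant Gram matrix diagonal.

\begin{proof}[Proof of Corollary \ref{modp}]
Put $u_1(f)=1$, and $u_\ell(f)=\lambda_f(\ell)-\lambda_g(\ell)/\sqrt\ell$ for the primes $\ell$ in the statement. Integrality of Hecke eigenvalues gives $|u_\ell(f)|_p\le1$. Since $\xi(\ell)=1$, the number $\lambda_g(\ell)$ is real. So $\sum_f\Lambda_f\lambda_f(m)=\Lambda\lambda_g(m)/\sqrt m$ whenever $m$ is a product of at most two of these primes. By the Hecke relations, the matrix
\[
\sum_f\frac{\Lambda_f}\Lambda\bigl(u_i(f)u_j(f)\bigr)_{i,j}
\]
is diagonal, with entries $1$ and $1-1/\ell$. These are $p$-adic units. The matrix therefore stays invertible when the terms with $|\Lambda_f|_p<|\Lambda|_p$ are deleted. Each remaining term has rank one, which gives the bound. For the last assertion, count the primes with $\ell\equiv1\pmod D$ and $\ell\equiv2\pmod p$.
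\end{proof}

\end{document}
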